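# Lossless interspike interval encoding by class II neurons up to the onset of phase locking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the FitzHugh–Nagumo neuron have suggested that a class II neuron transmits an input through its interspike intervals only when the input is resonant with its inherent frequency $\Omega$. We prove that for weak inputs the rule for lossless transmission is the opposite. If the input band avoids the multiples of $\Omega/2$ and a discrete set of blind frequencies, the spike times determine the whole waveform, and an explicit decoder converges to it geometrically. If the band contains a multiple of $\Omega/2$ in its interior, arbitrarily weak distinct inputs evoke identical spike trains. For a band close to a harmonic of $\Omega$, we find the largest amplitude that is coded without loss: to leading order, it is the edge of the Arnold tongue. The results hold for the full nonlinear equations of a neuron with a hyperbolic limit cycle.

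&nbsp;

Many neurons fire rhythmically at a frequency that depends only weakly on what they receive. Theta oscillations in the inferior olive [1] and gamma oscillations in the hippocampus [2] are familiar examples. The cycles of such rhythms are not all of equal length, and their variation may carry sensory or behavioral information. How much of the input can be read from this variation, and for which inputs, is the subject of this work.

Model neurons are commonly divided into two classes [3]. A class I neuron can fire arbitrarily slowly, and its rate follows the bias over a wide range. A class II neuron begins firing at a positive frequency that is set mainly by its internal dynamics. It responds selectively to the input frequency [3,4], and a depolarizing input can either advance or delay its next spike.

For class I neurons, the coding problem is well understood at the level of integrate-and-fire models. Their interspike intervals reconstruct chaotic attractors [5] and determine bandlimited inputs exactly [6]. Exact recovery has been extended to bandpass inputs with two encoders [7] and to shift-invariant signal spaces [8]. These theorems use the fact that each interval gives an exact linear measurement of the input.

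No such identity is available for a class II neuron driven by a current. Numerical studies found that the FitzHugh–Nagumo (FHN) neuron reconstructs chaotic inputs only in limited circumstances [9,10]. Masuda and Aihara [11] varied the input frequency and observed small prediction errors of the intervals near resonance. They concluded that the neuron passes information only at resonance, acting as a processor of amplitude-modulated (AM) signals. The closest analytical work is that of Lazar [12] and Kim and Lazar [13]. For an injected current, they recover stimuli from Hodgkin–Huxley spikes by passing to an integrating model built from phase response curves, which holds to leading order. Phase response curves have also been related to spike-triggered averages [14] and to linear response and information rates [15]. To our knowledge, it has not been established when the spikes of the unreduced neuron determine its input, or at what amplitude this stops.

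In this Letter, we answer both questions for weak inputs. Theorem 1 gives exact and stable decoding away from resonance. Theorem 2 shows that decoding is impossible at resonance. Theorem 3, the main result, locates the transition between the two: near a harmonic, all inputs in a band remain distinguishable until a tone in that band becomes strong enough to lock the neuron. We then show in what sense AM processing survives inside the locking region, and we verify our hypotheses at the parameter values of [11].

We consider a neuron

$$\dot x=X(x)+S(t)\,e,\qquad x\in\mathbb R^N,$$

where $X$ is smooth and includes the constant bias, $e$ is a fixed vector, and $S$ is the time-dependent input. A spike is an upward crossing of a threshold by the membrane potential. We assume that for $S=0$ there is a hyperbolic attracting cycle of period $T=2\pi/\Omega$, which crosses the threshold upward once per period and does so transversally. The example of [11] is the FHN neuron

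$$\alpha\dot v=-v(v-0.5)(v-1)-w+S_0+S(t),\qquad \dot w=v-w-0.15, \tag{1}$$

with threshold $v=0.7$.

We write $\|U\|_j$ for the largest supremum norm of $U,U',\dots,U^{(j)}$, and $\|U\|=\|U\|_0$. The spectrum of a bounded function is the support of its Fourier transform, in angular frequency. A real input lies *in the band* $I$ if its spectrum is contained in $I\cup(-I)$. We repeatedly use two standard facts. Bernstein's inequality gives $\|U'\|\le b\|U\|$ when the spectrum lies in $[-b,b]$. A smooth compactly supported Fourier multiplier is convolution with a Schwartz function, and is therefore bounded in all these norms. Constants denoted by $C$ or implied by $O(\cdot)$ may depend on the neuron and on fixed parameters, but never on the input or on $\varepsilon,\delta,\sigma$ below.

Let $y$ be a coordinate on the threshold section, with $y=0$ on the cycle. Suppose that a spike occurs at time $0$ in state $y$, and that the input is $U\in C^2[0,2T]$. The next spike occurs at a time $\tau(y,U)$ in a state $P(y,U)$. By the implicit function theorem, these maps are $C^2$ near $(0,0)$, with

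$$P=My+\mathcal AU+O(|y|^2+\|U\|_2^2),\qquad \tau=T+\ell y+\mathcal HU+O(|y|^2+\|U\|_2^2).$$

Here $\mathcal A$ and $\mathcal H$ integrate $U$ over $[0,T]$ against smooth kernels obtained from the variational equation. By hyperbolicity, we can choose a norm with $\|M\|<1$. For all small $U$, the map $P(\cdot,U)$ is then a uniform contraction of a fixed small ball.

A *response* to $S$ is a solution, defined for all times, that meets the section in this ball on every turn. Responses arise as limits of trajectories started near the cycle in the remote past. Their spike times are $T_k$, $k\in\mathbb Z$, and their intervals are $t_k=T_{k+1}-T_k$. The decoder knows the equations and the spike times, but nothing else about the state. We call the code *lossless* on a class of inputs if distinct inputs in the class never have responses with the same spike times.

For any sequence of times $s=(s_k)$ and any small input $U$, the recursion $y_{k+1}=P(y_k,U(s_k+\cdot))$ has a unique solution in the ball, and $|y_k|\le C\|U\|_2$. Put $\tau_k[U;s]=\tau(y_k,U(s_k+\cdot))$. The sequence $s$ is the spike train of a response to $U$ exactly when $s_{k+1}-s_k=\tau_k[U;s]$ for all $k$. The filter of the neuron is

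$$\mathcal GU(t)=\mathcal HU(t+\cdot)+\sum_{j\ge1}\ell M^{j-1}\mathcal AU(t-jT+\cdot).$$

This is a convolution with a real, exponentially decaying kernel. Its transfer function

$$G(\omega)=\mathcal He^{i\omega\,\cdot}+\ell\,(e^{i\omega T}-M)^{-1}\mathcal Ae^{i\omega\,\cdot}$$

is therefore analytic near the real axis. Unless $G$ vanishes identically, its real zeros are isolated. We call them *blind frequencies*.

At the harmonics, $G$ is given by the phase response curve. Let $Z(t)$ be the periodic solution of the adjoint variational equation, normalized by $Z\cdot X=1$ on the cycle. Along a solution $\xi$ of the forced variational equation, $(Z\cdot\xi)'=(Z\cdot e)U$. For $U=e^{in\Omega t}$ the linearized state $y$ is the same at consecutive spikes, so $\xi(T)-\xi(0)=-G(n\Omega)X$, with $X$ evaluated at the spike. Hence

$$G(n\Omega)=-\int_0^T Z(t)\cdot e\;e^{in\Omega t}\,dt. \tag{2}$$

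The following estimate replaces the exact measurement identity of integrate-and-fire models. Its error is proportional to the difference of the inputs, which is what makes exact recovery possible.

**Lemma 1.** *If $\varepsilon$ is small, $|s_{k+1}-s_k-T|\le\varepsilon$ for all $k$, and $\|U\|_2,\|V\|_2\le\varepsilon$, then*

$$\big|\tau_k[U;s]-\tau_k[V;s]-\mathcal G(U-V)(s_k)\big|\le C\varepsilon\|U-V\|_2. \tag{3}$$

*For any second sequence $s'$, we also have $|\tau_k[U;s]-\tau_k[U;s']|\le C\|U\|_3\sup_j|s_j-s'_j|$.*

*Proof.* Put $D=U-V$, and let $\Delta_k$ be the difference of the two state sequences. Contraction gives $|\Delta_k|\le C\|D\|_2$. The derivatives of $P$ along the relevant segments differ by $O(\varepsilon)$ from those at the origin. Thus

$$\Delta_{k+1}=M\Delta_k+\mathcal AD(s_k+\cdot)+O(\varepsilon\|D\|_2),$$

and therefore

$$\Delta_k=\sum_{j\ge1}M^{j-1}\mathcal AD(s_{k-j}+\cdot)+O(\varepsilon\|D\|_2).$$

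Replacing $s_{k-j}$ by $s_k-jT$ changes the $j$th term by at most $C\|M\|^{j-1}j\varepsilon\|D\|_1$, which is summable. The difference of the two values of $\tau$ is $\ell\Delta_k+\mathcal HD(s_k+\cdot)+O(\varepsilon\|D\|_2)$. This proves (3). The last assertion follows from contraction and the bound $\|U(s_j+\cdot)-U(s_j'+\cdot)\|_2\le\|U\|_3|s_j-s_j'|$. ∎

Every response has $|t_k-T|\le C\|S\|_2$. Taking $V=0$ gives

$$t_k=T+\mathcal GS(T_k)+O(\|S\|_2^2). \tag{4}$$

To first order, then, the neuron filters its input and samples the result at its own spike times. A tone at a blind frequency is invisible at this order. The spike times need not remain near any fixed lattice, since the deviations in (4) accumulate.

We start with nonresonant inputs. Call a compact set $K=-K$ *admissible* if it contains no blind frequency and no two of its points differ by a nonzero multiple of $\Omega$. For $K=[a,b]\cup[-b,-a]$ with $a>0$, the second condition says that $[a,b]$ contains no multiple of $\Omega/2$. This is the classical condition for uniform bandpass sampling [16].

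Small compact neighborhoods of an admissible set are admissible. We can therefore choose smooth even cutoffs $\chi$ and $\chi_1$ with admissible supports, such that $\chi=1$ near $K$ and $\chi_1=1$ near $\operatorname{supp}\chi$. Let $\Pi$ be the filter with multiplier $\chi$, and let $\kappa$ be the Schwartz function with $\int\kappa(t)e^{-i\omega t}dt=T\chi_1(\omega)/G(\omega)$. From recorded spike times $s=(s_k)$, define

$$\Theta(U)(t)=\Pi U(t)+\sum_k\big(s_{k+1}-s_k-\tau_k[\Pi U;s]\big)\,\kappa(t-s_k).$$

The map $\Theta$ corrects a trial input by the mismatch between recorded and predicted intervals. It is a nonlinear version of the iterations used in irregular sampling and time encoding [6,17].

**Theorem 1.** *Let $K$ be admissible, and let $\varepsilon$ be sufficiently small. Let $S$ be any input with $\|S\|_3\le\varepsilon$, and suppose that the spikes of a response are recorded with errors $|s_k-T_k|\le\sigma\le\varepsilon$. Then the iterates $U_0=0$, $U_{j+1}=\Theta(U_j)$ converge, and*

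$$\|U_j-S\|_2\le(C\varepsilon)^j\varepsilon+C\big(\sigma+\|S-\Pi S\|_2\big). \tag{5}$$

*In particular, the code is lossless on all sufficiently weak inputs with spectrum in $K$.*

*Proof.* If $V$ is bounded with spectrum in $\operatorname{supp}\chi$, then for every $s_*$,

$$V(t)=\sum_j\mathcal GV(s_*+jT)\,\kappa(t-s_*-jT). \tag{6}$$

For $V=e^{i\omega t}$ this is Poisson's summation formula, since $\chi_1(\omega+n\Omega)=0$ for $n\ne0$. Integration in $\omega$ gives (6) for Schwartz functions with spectrum where $\chi_1=1$. For general $V$, multiply by $\zeta(\nu t)$, where $\zeta$ is a Schwartz function with compact spectrum and $\zeta(0)=1$, and let $\nu\to0$.

Given $t$, take $s_*=s_{k_0}$ to be a recorded spike nearest to $t$. Then $|s_{k_0+j}-s_*-jT|\le C\varepsilon|j|$. Compare (6) and its first two derivatives, term by term, with the corresponding sums over the recorded spikes. The rapid decay of $\kappa$ and its derivatives gives

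$$\Big\|V-\sum_k\mathcal GV(s_k)\,\kappa(\cdot-s_k)\Big\|_2\le C\varepsilon\|V\|. \tag{7}$$

The same decay gives $\|\sum_k c_k\kappa(\cdot-s_k)\|_2\le C\sup_k|c_k|$ for any bounded sequence $c_k$.

In particular, $\|\Theta(0)\|_2\le C_1\varepsilon/2$ for some constant $C_1\ge1$. On the ball $\|U\|_2\le C_1\varepsilon$, apply (3) to $\Pi U$ and $\Pi U^*$, and apply (7) to $V=\Pi(U-U^*)$. This yields

$$\|\Theta(U)-\Theta(U^*)\|_2\le C\varepsilon\|U-U^*\|_2.$$

For small $\varepsilon$, the map $\Theta$ is thus a contraction of the ball into itself.

The ball contains $S$. Since $t_k=\tau_k[S;(T_j)]$, Lemma 1 gives

$$|s_{k+1}-s_k-\tau_k[\Pi S;s]|\le C(\sigma+\|S-\Pi S\|_2).$$

Hence $\|\Theta(S)-S\|_2$ obeys a bound of the same form, and (5) follows by iteration.

If the spectrum of $S$ lies in $K$, then $\Pi S=S$ and $\|S\|_3\le C\|S\|$. With $\sigma=0$, the iterates depend only on the spike train and converge to $S$. ∎

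Theorem 1 requires no dynamical law for the input, and it recovers amplitude and phase modulation together. A weak chaotic input, such as the Rössler signal of [11], is recovered with an error controlled by its component outside the band.

Nonresonant inputs also perform well by the measure used in [11]. The normalized prediction error $NPE(1)$ is the root mean square error in predicting the next interval, divided by the standard deviation of the intervals. For a quasi-periodic input with two tones, [11] based the prediction on four preceding intervals.

**Corollary 1.** *Let $S=\varepsilon\sum_{j=1}^2a_j\cos(\omega_jt+\phi_j)$ with fixed $a_j\neq0$, where $\{\pm\omega_1,\pm\omega_2\}$ is an admissible set of four points. There is a predictor based on four preceding intervals with $NPE(1)=O(\varepsilon)$ on every record of at least five predicted intervals.*

*Proof.* By (4), $t_{k+j}-T=\mathcal GS(T_k+jT)+O(\varepsilon^2)$ for $0\le j\le4$. The main term satisfies the linear recurrence in $j$ with characteristic polynomial $\prod_{l=1}^2(z^2-2z\cos\omega_lT+1)$. This recurrence predicts $t_{k+4}$ with error $O(\varepsilon^2)$.

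The five numbers $1,e^{\pm i\omega_1T},e^{\pm i\omega_2T}$ are distinct, so their Vandermonde matrix is invertible. Since $G(\omega_l)\ne0$, every block of five intervals lies at distance at least $\varepsilon/C$ from the constant vectors. Splitting the record into such blocks shows that its standard deviation is at least $\varepsilon/C$. ∎

We next turn to resonance, and write $\Omega_m=m\Omega/2$ for $m=1,2,\dots$. Aliasing in the linear approximation does not by itself prove that information is lost, because higher-order terms could separate two inputs. The following theorem shows that the loss is exact.

**Theorem 2.** *Suppose that a band contains $\Omega_m$ in its interior. For every sufficiently small $A>0$, the band contains a tone $S$ of amplitude $A$ such that $S$ and $-S$ have responses with the same spike times.*

*Proof.* For $T'$ near $T$, put $U(t)=A\cos(m\pi t/T'+\phi)$, so that $U(t+T')=(-1)^mU(t)$. By contraction, there is a unique pair $(y^+,y^-)$ in the ball with

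$$\big(P(y^+,U),\,P(y^-,-U)\big)=\begin{cases}(y^+,y^-),&m\text{ even},\\(y^-,y^+),&m\text{ odd}.\end{cases}$$

The numbers $\tau^\pm=\tau(y^\pm,\pm U)$ equal $T+O(A)$, and they are Lipschitz in $T'$ with constant $O(A)$. The equation $T'=(\tau^++\tau^-)/2$ therefore has a unique solution near $T$, which is continuous in $\phi$.

Replacing $\phi$ by $\phi+\pi$ leaves $T'$ unchanged and exchanges $\tau^+$ with $\tau^-$. By the intermediate value theorem, some $\phi$ gives $\tau^+=\tau^-=T'$. The solution that starts at $y^+$ with input $U$, and the solution that starts at $y^-$ with input $-U$, then both fire exactly at the times $kT'$. Their input frequency is $\Omega_m+O(A)$, which lies in the band. ∎

Consider a band $[a,b]$ with $a>0$ that contains no blind frequency and whose endpoints are not multiples of $\Omega/2$. By Theorems 1 and 2, *weak inputs in this band are coded without loss if and only if the band contains no multiple of $\Omega/2$.*

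The amplitude allowed by Theorem 1 shrinks as the band approaches a resonance, and we now determine how. Fix $m\ge1$, a width $0<\beta<\Omega/2$, and one side of $\Omega_m$. For $0\le\delta<\beta$, put

$$I_\delta=[\Omega_m+\delta,\ \Omega_m+\beta]\qquad\text{or}\qquad I_\delta=[\Omega_m-\beta,\ \Omega_m-\delta],$$

according to the side. Assume that $I_0$ contains no blind frequency. Let $\mathcal B(\delta,\varepsilon)$ be the class of all inputs in the band $I_\delta$ with $\|S\|\le\varepsilon$.

**Theorem 3.** *(a) Let $m=2n$, and put*

$$\varepsilon_L=\frac{T\,\delta}{n\Omega\,|G(n\Omega)|}.$$

*For every $0<\eta<1$ and all sufficiently small $\delta>0$, the code is lossless on $\mathcal B(\delta,(1-\eta)\varepsilon_L)$. In contrast, $\mathcal B(\delta,(1+\eta)\varepsilon_L)$ contains a continuum of tones that stably lock the neuron to one and the same spike train.*

*(b) If $m$ is odd, there is $c_0>0$ such that the code is lossless on $\mathcal B(\delta,c_0\sqrt\delta)$ for all sufficiently small $\delta>0$.*

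By (2), $\varepsilon_L$ is Adler's locking threshold [18] for a tone at the near edge of the band. The surprising part of the theorem is that below this amplitude no two waveforms in the entire band can be confused. A perturbation argument like that of Theorem 1 does not reach this far, because the spike phase can drift almost as fast as the detuning. We use instead the fact that the relative phase always drifts in the same direction.

The next lemma exploits this monotonicity. The construction of the multiplier in its proof follows an idea from the Beurling–Malliavin theory of Toeplitz kernels [19].

**Lemma 2.** *Fix $\beta>0$ and $0<\eta\le1$, and let $\delta>0$ be sufficiently small. Suppose that $B$ is bounded with spectrum in $[0,\beta]$, and that $\psi$ is a real Lipschitz function with $\eta\delta\le\psi'\le2\delta$ almost everywhere. Then*

$$\|B\|\le C\log(1/\delta)\,\big\|\operatorname{Re}(Be^{i\psi})\big\|.$$

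*Proof.* Put $r=\operatorname{Re}(Be^{i\psi})$. The hypotheses are translation invariant, so it suffices to estimate $B(0)$. Use $x=\delta t$ as the variable. Then $\eta\le\psi'\le2$, and $B$ extends analytically to the upper half-plane with $|B|\le\|B\|$ and $|B'|\le\beta\|B\|/\delta$.

The function $\psi_0(x)=\psi(x)-\eta x$ is nondecreasing and 2-Lipschitz. Define

$$h(x)=\psi_0(x)-\pi\lfloor\psi_0(2j)/\pi\rfloor,\qquad 2j-1\le x<2j+1,\quad j\in\mathbb Z.$$

Then $|h|\le6$, and $h$ is 2-Lipschitz on $(-1,1)$. All its jumps are downward, so $h(x+s)-h(x-s)\le4s$ for $s>0$. In the upper half-plane, put

$$L(z)=\frac1\pi\int h(x)\Big(\frac1{x-z}-\frac{x}{1+x^2}\Big)dx.$$

The imaginary part of $L$ is the Poisson integral of $h$. For $z=a+ib$, the contribution of $1/(x-z)$ on $|x-a|\le1$ to $\operatorname{Re}L$ is

$$\frac1\pi\int_0^1\big[h(a+s)-h(a-s)\big]\frac{s\,ds}{s^2+b^2}\le\frac4\pi.$$

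The other contributions on $|x|\le2|z|+2$ are $O(\log(2+|z|))$. Beyond this range the kernel is $O((1+|z|)/x^2)$, which contributes $O(1)$. Thus $|e^{L(z)}|\le C(1+|z|)^{N_0}$ for an absolute integer $N_0$.

On the segment $z=ib$, $0<b\le1$, the real part of the kernel is odd in $x$. Its modulus is at most $1/|x|$ for $|x|\le1$, and at most $|x|^{-3}$ elsewhere. Since $h$ is Lipschitz on $(-1,1)$, we have $|\operatorname{Re}L(ib)|\le C$ on this segment.

Now put $q=N_0+2$ and

$$W(z)=e^{L(z)}\left(\frac{e^{2i\eta z/q}-1}{2i\eta z/q}\right)^{q}.$$

Then $|W(z)|\le C(1+|z|)^{-2}$, and $|W(ib)|\ge1/C$ for $0<b\le1$. On the real axis, the second factor is $e^{i\eta x}$ times a real function, and $e^{ih}=\pm e^{i\psi_0}$. The boundary values of $W$ are therefore real multiples of $e^{i\psi}$, so that

$$|\operatorname{Re}(BW)(x)|\le C\|r\|/(1+x^2).$$

The function $BW$ belongs to the Hardy space $H^1$, and Schwarz's formula gives

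$$|(BW)(ib)|=\left|\frac1{\pi i}\int\frac{\operatorname{Re}(BW)(x)}{x-ib}\,dx\right|\le C\|r\|\log(1/b),\qquad 0<b\le\tfrac12.$$

Taking $b=\delta^2$, we obtain $|B(0)|\le C\log(1/\delta)\|r\|+\beta\delta\|B\|$. Take the supremum over translates and absorb the last term. ∎

*Proof of Theorem 3.* Let $\varepsilon=(1-\eta)\varepsilon_L$ in case (a). In case (b), let $\varepsilon=c_0\sqrt\delta$ and set $\eta=1$ in what follows. Suppose that $S,S^*\in\mathcal B(\delta,\varepsilon)$ have the same spike times $T_k$.

We first remove the fast fluctuations from these times. For even $m$, write $G(\Omega_m)=g_0e^{i\Omega_mt_*}$ with $g_0>0$ and $t_*$ real. For odd $m$, put $g_0=t_*=0$. The quotient

$$\frac{G(\omega)-g_0e^{i\omega t_*}}{e^{i\omega T}-1}$$

is smooth near $I_0\cup(-I_0)$. Indeed, for odd $m$ the denominator does not vanish there. For even $m$, its only zeros are simple zeros at $\pm\Omega_m$, where the numerator also vanishes. Applying this multiplier to $S$ gives a real function $H$ with $\|H\|_1\le C\varepsilon$ and

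$$\mathcal GS(t)=g_0S(t+t_*)+H(t+T)-H(t).$$

Put $s_k=T_k-H(T_k)$. Since $H(T_k+T)=H(T_{k+1})+O(\varepsilon^2)$, equation (4) gives

$$|s_k-T_k|\le C\varepsilon,\qquad |s_{k+1}-s_k-T|\le g_0\varepsilon+C\varepsilon^2. \tag{8}$$

Let $\varphi$ be the piecewise linear function with $\varphi(s_k)=\pi mk$. Its slope is $\Omega_mT/(s_{k+1}-s_k)$. By (8), for small $\delta$ we have

$$|\varphi'-\Omega_m|\le(1-\eta/2)\,\delta,\qquad |s_{k+1}-s_k-T|\le C\delta. \tag{9}$$

In case (a) this follows from the definition of $\varepsilon_L$. In case (b) it holds once $c_0$ is chosen small.

Next we consider the difference of the inputs. Write $\mathcal G(S-S^*)=\operatorname{Re}E$, where $E$ has spectrum in $I_\delta$. Since $G\ne0$ on the fixed band $I_0$, we have $\|S-S^*\|_2\le C\|E\|$, uniformly in $\delta$. The two inputs produce the same intervals, so (3) gives $|\operatorname{Re}E(T_k)|\le C\varepsilon\|E\|$. By (8) and Bernstein's inequality, the same bound holds at $s_k$. Put $r=\operatorname{Re}(Ee^{-i\varphi})$. Since $e^{-i\varphi(s_k)}=\pm1$,

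$$|r(s_k)|\le C\varepsilon\|E\|.$$

To extend this bound between the spikes, fix $t$ and let $s_k$ be nearest to $t$. Let $\tilde r$ be defined as $r$ is, but with $\varphi$ replaced by the linear function $\pi mk+\Omega_m(\cdot-s_k)$. Then $\tilde r$ has spectrum in $[-\beta,\beta]$, and (9) gives $|r(t')-\tilde r(t')|\le\delta|t'-s_k|\,\|E\|$. We also have $|s_{k+j}-s_k-jT|\le C\delta|j|$. Hence

$$|\tilde r(s_k+jT)|\le C(\varepsilon+\delta|j|)\,\|E\|.$$

Since $\beta<\Omega/2$, formula (6) with $G$ replaced by $1$ recovers $\tilde r$ from these samples through a fixed Schwartz kernel. This bounds $\tilde r(t)$, and hence $r(t)$. We obtain

$$\|r\|\le C(\varepsilon+\delta)\,\|E\|. \tag{10}$$

For a band above $\Omega_m$, take

$$B=Ee^{-i(\Omega_m+\delta)t},\qquad \psi=(\Omega_m+\delta)t-\varphi.$$

For a band below $\Omega_m$, take

$$B=\bar Ee^{i(\Omega_m-\delta)t},\qquad \psi=\varphi-(\Omega_m-\delta)t.$$

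In both cases $B$ has spectrum in $[0,\beta]$ and $\operatorname{Re}(Be^{i\psi})=r$. By (9), $\eta\delta/2\le\psi'\le2\delta$. Lemma 2 and (10) give

$$\|E\|\le C(\varepsilon+\delta)\log(1/\delta)\,\|E\|.$$

Since $\varepsilon=O(\sqrt\delta)$, the coefficient tends to zero with $\delta$. Thus $E=0$ and $S=S^*$, which proves both assertions of losslessness.

It remains to construct the locked states in (a). Let $\omega=n\Omega\pm\delta$ be the near edge of $I_\delta$, and put $T'=2\pi n/\omega$. Then $|T'-T|=\varepsilon_L|G(n\Omega)|+O(\delta^2)$. Take

$$S=A\cos\big(\omega t+\vartheta-\arg G(\omega)\big),\qquad s_k=kT',$$

with $A$ of order $\delta$. By periodicity, $\tau_k[S;s]$ is independent of $k$. It is continuous in $\vartheta$, and (3) gives

$$\tau_k[S;s]=T+A|G(n\Omega)|\cos\vartheta+O(\delta^2). \tag{11}$$

For each $A\in[(1+\eta/2)\varepsilon_L,(1+\eta)\varepsilon_L]$, this expression exceeds $T'$ at $\vartheta=0$ and is less than $T'$ at $\vartheta=\pi$. It therefore equals $T'$ at some $\vartheta\in(0,\pi)$, where $\sin\vartheta\ge1/C$. Each of these inputs has a response with spike times $kT'$.

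To check stability, use $y$ and the spike time as coordinates for the return map. Its Jacobian is

$$\begin{pmatrix}M+O(\delta)&\mathcal A\dot S+O(\delta^2)\\ \ell+O(\delta)&1+\mathcal H\dot S+O(\delta^2)\end{pmatrix}.$$

All eigenvalues but one are close to those of $M$. The remaining one is

$$1+\mathcal H\dot S+\ell(1-M)^{-1}\mathcal A\dot S+O(\delta^2)=1-\omega A|G(n\Omega)|\sin\vartheta+O(\delta^2),$$

which lies in $(0,1)$. ∎

Equation (11) also shows what locking destroys. The spike train fixes only one combination of the amplitude and the phase of the tone. If the receiver already knows the carrier, including its phase, the amplitude can still be read. This gives a precise form to the AM processing proposed in [11].

**Corollary 2.** *Let $G(n\Omega)\ne0$ and $\lambda>0$. There is $\beta>0$ with the following property. Fix a carrier with $|\omega-n\Omega|\le\beta$, and consider the inputs $A(t)\cos\omega t$, where $A$ is real, $\|A\|\le\beta$, and the spectrum of $A$ lies in $[-\beta,\beta]$. If the phases $\vartheta_k=\omega T_k+\arg G(n\Omega)$ of a response satisfy $|\cos\vartheta_k|\ge\lambda$ for all $k$, then its spike times determine $A$.*

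*Proof.* Let $D$ be the difference of two envelopes that give these spike times. We have $\|D'\|\le\beta\|D\|$, and the kernel of $\mathcal G$ decays exponentially. Thus (3) gives

$$|G(n\Omega)|\,D(T_k)\cos\vartheta_k=O(\beta\|D\|).$$

It follows that $\|D\|\le\sup_k|D(T_k)|+2T\beta\|D\|\le C\beta(1+1/\lambda)\|D\|$. For small $\beta$, this forces $D=0$. ∎

For a locked tone, (11) shows that $\cos\vartheta$ is, to leading order, the ratio of the detuning to the half-width of the tongue, up to sign. The phase condition therefore excludes the center of the tongue. There the locked spike times are insensitive to the amplitude at leading order.

We finally verify the hypotheses for Eq. (1). The range below includes the values $\alpha=0.02,\,0.03,\,0.05$ and $S_0=0.23,\,0.24$ used in [11]. The proof uses the classical devices of Cherkas [20] and Filippov [21] for Liénard equations.

**Proposition.** *For $0<\alpha\le0.05$ and $0.23\le S_0\le0.24$, the unforced FHN neuron has a hyperbolic attracting cycle that crosses $v=0.7$ upward once per period, transversally. Moreover, $G(\Omega)\ne0$.*

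*Proof.* Put $u=v-1/2$, $\mu=1/4-\alpha\in[0.2,0.25)$, and $c=0.35-S_0\in[0.11,0.12]$. Eliminating $w$ gives

$$\alpha\ddot u+f(u)\dot u+g(u)=0,\qquad f=3u^2-\mu,\qquad g=u^3+\tfrac34u+c.$$

Let $F=u^3-\mu u$ and $Q=u^4/4+3u^2/8+cu$, so that $F'=f$ and $Q'=g$. The only equilibrium has $u_*\in(-0.16,0)$. It is repelling, because $f(u_*)<0<g'(u_*)$. Forward orbits are bounded, since $\alpha u^2+(w-S_0)^2$ decreases outside a bounded set. By the Poincaré–Bendixson theorem, an orbit leaving the equilibrium approaches a cycle.

For hyperbolicity, put $\Psi=\alpha\dot u^2/2+(F-0.02)\dot u/2+Q$. Differentiation gives $\alpha\dot\Psi+f\Psi=\Phi(u)$, where

$$\Phi=fQ-\tfrac12(F-0.02)g=\frac{u^6}4+\frac{3+\mu}4u^4+\Big(\frac{5c}2+0.01\Big)u^3-\Big(\frac{\mu c}2-0.0075\Big)u+\frac c{100}.$$

We claim that $\Phi>0$. For $u\ge0$,

$$\Phi\ge0.285u^3-0.0075u+0.0011\ge-0.0005+0.0011>0.$$

For $u=-s<0$,

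$$\Phi\ge0.8s^4-0.31s^3+0.0035s+0.0011.$$

When $s\le0.3$, the right side is positive because $s^2(0.31-0.8s)\le0.007$. When $s\ge0.3$, it is positive because $0.8s^4-0.31s^3\ge-0.002$.

Thus $\dot\Psi>0$ at every zero of $\Psi$, so $\Psi$ cannot vanish on a cycle. It follows that $\oint f\,dt=\oint(\Phi/\Psi)\,dt\ne0$. The Floquet multiplier $\exp(-\alpha^{-1}\oint f\,dt)$ is therefore not $1$. The cycle found above is hyperbolic, and since it attracts an orbit, it is attracting.

The flow is transversal to the two half-lines $\dot u=0$, $u\gtrless u_*$, so the cycle meets each of them once. Hence $\dot u$ vanishes only at one maximum and one minimum of $u$. The minimum is below $u_*<0$, and we must show that the maximum exceeds $0.2$.

Put $Y=\alpha\dot u+F(u)$, so that $\dot Y=-g(u)$. On the left and right of $u_*$, the cycle consists of graphs $u_1(Y)$ and $u_2(Y)$ over the same interval. On this interval,

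$$\alpha\frac d{dY}\big[Q(u_1)-Q(u_2)\big]=F(u_1)-F(u_2).$$

The bracket vanishes at both ends. Its derivative is positive near both ends, because $f(u_*)<0$. It therefore has an interior zero at which $F(u_1)\le F(u_2)$. Move this pair toward $u_*$ while keeping $Q(u_1)=Q(u_2)$. By continuity, we reach a pair $u_1<u_*<u_2\le\max u$ at which both $F$ and $Q$ agree. With $p=u_1+u_2$, the two equalities read

$$(u_2-u_1)^2=4\mu-3p^2,\qquad p\,(2\mu-p^2+3/2)=-4c.$$

The first gives $p^2\le4\mu/3$, and the second then gives $|p|<0.48/1.6=0.3$. Consequently $u_2>(\sqrt{0.53}-0.3)/2>0.2$, as required.

To show that $G(\Omega)\neq0$, let $q$ be the $w$ component of $Z$. The adjoint equation gives $Z\cdot e=\dot q-q$. It also gives $\alpha\ddot q=-(3u^2+3/4)q$ whenever $\dot q=0$. The curve $(q,\dot q)$ thus crosses the horizontal axis transversally, always in the same sense of rotation.

This curve winds once around the origin. Indeed, it is an invertible linear image of $Z$, and $Z$ winds as the tangent vector of the cycle does, because $Z\cdot X=1$. Hence $\dot q$ changes sign exactly twice per period. Some function $a+\cos\Omega(t-t')$ changes sign at the same two points, so its integral against $\dot q$ is nonzero. Since $\int_0^T\dot q\,dt=0$, we get $\int_0^T\dot q\,e^{i\Omega t}dt\ne0$. By (2),

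$$G(\Omega)=-(1-i/\Omega)\int_0^T\dot q\,e^{i\Omega t}dt\ne0.\qquad∎$$

For the neurons of [11], the blind frequencies are therefore isolated. Theorem 1 applies to a band around every carrier frequency outside a discrete set. Theorem 3(a) applies on both sides of the fundamental resonance for every sufficiently small fixed $\beta$, with no further hypothesis.

We have shown that a weakly driven class II neuron acts as a bandpass sampler. Its intervals can carry a complete waveform whose carrier is far above the firing rate, provided that the band lies between consecutive multiples of $\Omega/2$ and avoids the blind frequencies. Resonance is not needed for transmission. Near a harmonic, complete transmission ends where phase locking begins, and inside the locking region an envelope can still be read relative to a known carrier.

These results concern a known neuron, complete spike trains, and small amplitudes. We have not evaluated the constants, so the amplitudes simulated in [11] may lie outside our range, and we do not dispute those numerical observations. One possible explanation for them, which we have not proved, is that locking removes a free phase and so makes nearest-neighbor prediction from a finite record easier. Theorem 1 covers bounded timing errors and smooth out-of-band disturbances, but not white dynamical noise. We have not located the blind frequencies of the FHN neuron, and for odd multiples of $\Omega/2$ we have only a lower bound on the threshold.

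In a network, the same oscillatory input may reach neurons with different inherent frequencies. Those that lock to it supply a timing reference and, away from the center of the tongue, a record of its envelope relative to the carrier. Those for which its band is admissible retain the entire waveform. Heterogeneity of inherent frequencies may therefore allow a population to synchronize with a rhythm and to transmit its full content at the same time.
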